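\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\dett}{\det\nolimits_2}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of Giambelli compatibility for integrable projection kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of a theorem of Bufetov and Lazag: under a
determinantal point process with an integrable projection kernel, regularized
characteristic polynomials satisfy the identity of Fyodorov and Strahov
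(Theorem \ref{thm1}), and the Giambelli formula survives averaging
(Theorem \ref{thm2}). Multiplication by $(x+\ii R)^{-1}$ preserves the range of
the projection up to an operator of rank at most one, and this reduces the
relevant Fredholm determinant to a finite one. The proof uses neither
conditional measures, nor orthogonal polynomial ensembles, nor tail triviality,
and it does not need the assumption of rigidity.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Formulation of the main results}
We prove the two main results of Bufetov and Lazag \cite{BL}, Theorems 1.2 and
1.4 of the arXiv version. They are stated below as Theorems \ref{thm1} and
\ref{thm2}, with the rigidity hypothesis removed.

\subsubsection{The identity for regularized characteristic polynomials}
For a Gaussian unitary matrix, Fyodorov and Strahov \cite{FS}, \cite{SF}
expressed the average of a product of $n$ ratios of characteristic polynomials
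as an $n\times n$ determinant built from averages of single ratios. The setting
in which \cite{BL} extends this to infinitely many particles is as follows.

Let $\mu$ be a Radon measure on a set $E\subset\R$ that is open or has no
accumulation points. Let $K$ be a locally trace class orthogonal projection
onto a subspace $L\subset L^2(E,\mu)$, and let $X\subset E$ be the determinantal
point process with kernel $K$. We write $\P$ for its law, $\E$ for the
expectation, and $d\nu(x)=K(x,x)\,d\mu(x)$. Throughout the note we assume that
\begin{equation}\label{cond:growth}
\int_E\frac{d\nu(x)}{1+x^2}<\infty
\end{equation}
and that the kernel is \emph{integrable}: there are smooth real functions $A,B$
on an open set containing $E$ such that
\begin{equation}\label{cond:int}
K(x,x')=\frac{A(x)B(x')-B(x)A(x')}{x-x'},
\end{equation}
the diagonal values being defined by continuity.

Fix $R>0$ and put
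\[
y(x)=\frac1{x+\ii R},\qquad g_u(x)=1-uy(x).
\]
Condition \eqref{cond:growth} says that $y\in L^2(\nu)$. For
$u\in\C\setminus\R$ we have $g_{u+\ii R}(x)=(x-u)/(x+\ii R)$, and the two
regularized characteristic polynomials are
\begin{align}
\Psi_X(u)&=\lim_{T\to\infty}\exp\Big(-\int_{|x|\le T}\log g_{u+\ii R}\,d\nu\Big)
\prod_{x\in X,\,|x|\le T}g_{u+\ii R}(x),\label{def:psi}\\
\tilde\Psi_X(u)&=\lim_{T\to\infty}\exp\Big((u+\ii R)\int_{|x|\le T}y\,d\nu\Big)
\prod_{x\in X,\,|x|\le T}g_{u+\ii R}(x).\label{def:psitilde}
\end{align}
Here $\operatorname{Im}\log\in(-\pi,\pi]$. The limits exist in $L^1(\P)$ by
Proposition \ref{prop:reg}.

\begin{thm}\label{thm1}
Let $z_1,\dots,z_n,w_1,\dots,w_n\in\C\setminus\R$ be pairwise distinct. Then
\begin{equation}\label{eq:main}
\det\Big(\frac1{z_i-w_j}\Big)_{i,j=1}^n\;
\E\prod_{i=1}^n\frac{\Psi_X(z_i)}{\Psi_X(w_i)}
=\det\Big(\frac1{z_i-w_j}\,\E\frac{\Psi_X(z_i)}{\Psi_X(w_j)}\Big)_{i,j=1}^n,
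\end{equation}
and the same identity holds for $\tilde\Psi_X$.
\end{thm}

\begin{rem}\label{rem:gauge}
If $\Psi_X(u)$ is multiplied by a non-random factor $c(u)\neq0$, both sides of
\eqref{eq:main} are multiplied by $\prod c(z_i)/c(w_i)$. Any two non-random
normalizations of the truncated products that give non-zero limits differ in the
limit by such a factor, so Theorem \ref{thm1} covers all of them. In the arXiv
version of \cite{BL} the coefficient of the integral in \eqref{def:psitilde} is
printed as $-u$. We take $u+\ii R$, which cancels the linear term of
$\log g_{u+\ii R}$ and matches the specialization $\tilde\rho^R$ below.
\end{rem}

\subsubsection{Giambelli compatible point processes}
Let $\Lambda=\C[\p_1,\p_2,\dots]$ be the algebra of symmetric functions, with
power sums $\p_k$ and Schur functions $\s_\lambda$. Consider a homomorphism
$\rho$ from $\Lambda$ to the algebra of random variables. Following Borodin,
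Olshanski and Strahov \cite{BOS}, one calls $(\P,\rho)$ \emph{Giambelli
compatible} if $\rho(\Lambda)\subset L^1(\P)$ and
\begin{equation}\label{eq:compatible}
\E\rho(\s_\lambda)=\det\big(\E\rho(\s_{(p_i|q_j)})\big)_{i,j=1}^n
\end{equation}
for each partition $\lambda$, written as $(p_1,\dots,p_n|q_1,\dots,q_n)$ in
Frobenius coordinates.

Denote by $\Sb_f$ the centered sum $\sum_{x\in X}f(x)-\int f\,d\nu$, which makes
sense for all $f\in L^2(\nu)$, see Section \ref{sec:det}. The specializations of
\cite{BL} are
\[
\rho^R(\p_k)=\Sb_{y^k}\quad(k\ge1);\qquad
\tilde\rho^R(\p_1)=\Sb_y,\quad
\tilde\rho^R(\p_k)=\sum_{x\in X}y(x)^k\quad(k\ge2).
\]

\begin{thm}\label{thm2}
Both $(\P,\rho^R)$ and $(\P,\tilde\rho^R)$ are Giambelli compatible.
\end{thm}

\subsection{The scheme of the argument}
The proof in \cite{BL}, the only earlier one known to us in this generality,
conditions on the configuration outside an interval. It combines the theorem of
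\cite{Bcond} that the conditional measures of a rigid process of this type are
orthogonal polynomial ensembles, the Giambelli compatibility of such ensembles,
and the triviality of the tail sigma-algebra.

We compute the expectation directly. Let $Y$ be multiplication by $y$, and let
$V=KY|_L$ be its compression to $L$. After a shift of the variables, the
expectation on the left of \eqref{eq:main} is a regularized determinant of
$Kr(Y)|_L$, where $r(t)=\prod(1-z_it)/(1-w_it)$. Dividing this operator by
$r(V)$ only produces a factor of the kind described in Remark \ref{rem:gauge}.
By \eqref{cond:int}, $V-Y$ has rank at most one on $L$. The quotient
$Kr(Y)r(V)^{-1}$ is therefore the identity plus an operator of rank at most $n$,
and its determinant gives \eqref{eq:main}.

Several ingredients have precedents. Gekhtman and Kasman \cite{GK1}, \cite{GK2}
showed that a rank one condition on an off-diagonal block produces determinantal
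solutions of the Hirota equation. Proposition \ref{prop:finite} is a statement
of the same kind, which we prove by partial fractions. The use of finite rank
commutators for integrable kernels goes back to \cite{IIKS}, and Lemma
\ref{lem:rank} is an operator counterpart of the division property of
\cite{Bquasi}, \cite{BR}. The regularization in Section \ref{sec:det} follows
the method of \cite{Bquasi}, also used in \cite{BL}. A similar quotient of
compressions appears in Bufetov's formula for the correlation of two
multiplicative functionals \cite[Lemma 1]{Bdecay}. The passage from Theorem
\ref{thm1} to Theorem \ref{thm2} is the argument of
\cite[Proposition 2.2]{BOS}. None of these results is assumed below. We rely
only on the standard facts recalled in Section \ref{sec:facts} and on classical
identities for Cauchy determinants and Schur functions.

\subsection{Organization of the paper}
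Section \ref{sec:det} constructs $\Psi_X$ and $\tilde\Psi_X$. Section
\ref{sec:rank} contains the rank one lemma and the determinant computation. The
two theorems are proved in Section \ref{sec:proof}.

\section{Determinantal point processes}\label{sec:det}
\subsection{Additive and multiplicative functionals}\label{sec:facts}
Functions are identified with multiplication operators. For bounded $f$, the
Hilbert--Schmidt norms of $fK$ and $Kf$ equal $\|f\|_{L^2(\nu)}$. If $f$ also
has bounded support, then $KfK$ is of trace class, $\tr KfK=\int f\,d\nu$, and
(see \cite{Sosh}, \cite{ST})
\begin{gather}
\E\prod_{x\in X}(1+f(x))=\det(1+KfK),\label{eq:fredholm}\\
\E|\Sb_f|^2=\|f\|^2_{L^2(\nu)}-\|KfK\|_{HS}^2\le\|f\|_{L^2(\nu)}^2.\label{eq:var}
\end{gather}
By \eqref{eq:var}, the map $f\mapsto\Sb_f$ extends to a linear contraction
$L^2(\nu)\to L^2(\P)$.

We use the following properties of determinants \cite[Chapters 3 and 9]{Simon}.
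The Fredholm determinant is multiplicative and continuous in trace norm. The
function $\dett(1+W)=\det(1+W)e^{-\tr W}$ extends continuously to
Hilbert--Schmidt operators $W$, and it is non-zero exactly when $1+W$ is
invertible.

\subsection{Regularization}
Let $\chi_T$ be the indicator of $[-T,T]$.

\begin{lem}\label{lem:exp}
Fix $c>0$. Uniformly over Borel functions $f$ with $|f|\le c|y|$, the variables
$\exp\Sb_f$ are bounded in $L^2(\P)$, and $\exp\Sb_{\chi_Tf}\to\exp\Sb_f$ in
$L^1(\P)$ as $T\to\infty$.
\end{lem}

\begin{proof}
Suppose first that $f$ has bounded support, and set $h=2\operatorname{Re}f$, so
that $|h|\le2c|y|\le 2c/R$. The eigenvalues $\lambda$ of $K(e^h-1)K$ satisfy
$0\le1+\lambda\le e^\lambda$. Hence \eqref{eq:fredholm} gives
\[
\E|\exp\Sb_f|^2\le\exp\int(e^h-1-h)\,d\nu
\le\exp\big(2c^2e^{2c/R}\|y\|^2_{L^2(\nu)}\big)=:b^2.
\]
For general $f$ the same bound follows from Fatou's lemma along a sequence on
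which $\Sb_{\chi_Tf}\to\Sb_f$ almost surely. Since
$|e^\alpha-e^\beta|\le|\alpha-\beta|(|e^\alpha|+|e^\beta|)$, the
Cauchy--Schwarz inequality yields
\[
\E|\exp\Sb_f-\exp\Sb_{\chi_Tf}|\le2bc\,\|(1-\chi_T)y\|_{L^2(\nu)}\to0.\qedhere
\]
\end{proof}

Shifting all variables by $\ii R$ does not change the differences $z_i-w_j$.
From now on we therefore work in $\Omega=\C\setminus(\R+\ii R)$. For
$u\in\Omega$ the function $|g_u|$ is bounded away from $0$ and $\infty$. Put
$y_T=\chi_Ty$ and
\[
\Phi_T(u)=\exp\Big(u\int y_T\,d\nu\Big)\prod_{x\in X}(1-uy_T(x)),\qquad
F_T(z,w)=\E\prod_{i=1}^n\frac{\Phi_T(z_i)}{\Phi_T(w_i)}.
\]

\begin{prop}\label{prop:reg}
The limits \eqref{def:psi}, \eqref{def:psitilde} exist in $L^1(\P)$, and for
$u\in\Omega$,
\begin{equation}\label{eq:psi}
\Psi_X(u-\ii R)=\exp\Sb_{\log g_u},\qquad
\tilde\Psi_X(u-\ii R)=\exp\Big(\Sb_{\log g_u}+\int(\log g_u+uy)\,d\nu\Big).
\end{equation}
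The product $\prod_i\tilde\Psi_X(z_i-\ii R)/\tilde\Psi_X(w_i-\ii R)$ is bounded
in $L^1(\P)$ for $(z,w)$ in compact subsets of $\Omega^{2n}$, as is its analogue
for $\Psi_X$. The expectation $F(z,w)$ of the former product is continuous on
$\Omega^{2n}$ and equals $\lim_{T\to\infty}F_T(z,w)$.
\end{prop}

\begin{proof}
For $u$ in a compact subset of $\Omega$ there is a constant $c$ with
\[
|\log g_u|\le c|y|,\qquad|\log g_u+uy|\le c|y|^2.
\]
Indeed, for large $|x|$ this is Taylor's formula, and for bounded $x$ the
left-hand sides are bounded while $|y|$ is bounded below. The expression under
the limit defining $\Psi_X(u-\ii R)$ is $\exp\Sb_{\chi_T\log g_u}$, and the one
defining $\tilde\Psi_X(u-\ii R)$ is
\[
\Phi_T(u)=\exp\Big(\Sb_{\chi_T\log g_u}+\int\chi_T(\log g_u+uy)\,d\nu\Big).
\]
Lemma \ref{lem:exp} with $f=\log g_u$ gives \eqref{eq:psi}. With
$f=\sum_i(\log g_{z_i}-\log g_{w_i})$ it gives the $L^1$ bounds and shows that
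$F_T\to F$ locally uniformly. Each $F_T$ is continuous by \eqref{eq:fredholm},
hence so is $F$.
\end{proof}

\section{Integrable kernels and a finite determinant}\label{sec:rank}
Recall that $Y$ is multiplication by $y$ on $L^2(E,\mu)$ and that $V=KY|_L$ acts
on $L$. The following lemma is the only place where integrability is used.

\begin{lem}\label{lem:rank}
There are a vector $e\in L^2(E,\mu)$ and a bounded linear functional $\varphi$
on $L$ such that $(V-Y)f=\varphi(f)\,e$ for all $f\in L$.
\end{lem}

\begin{proof}
By \eqref{cond:int}, the commutator $YK-KY$ has the kernel
\[
(y(x)-y(x'))K(x,x')=-y(x)y(x')\big(A(x)B(x')-B(x)A(x')\big).
\]
It maps the dense set of bounded functions with compact support in $E$ into the
span of $yA$ and $yB$. Being bounded, it has rank at most two. Now write
\[
YK-KY=(1-K)YK-KY(1-K).
\]
The two terms are the off-diagonal blocks for the decomposition
$L\oplus L^\perp$, so their ranks add up to at most two. These ranks are equal:
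the kernel $K$ is real, so $KY(1-K)$ is the complex conjugate of the adjoint of
$(1-K)YK$. Thus $Y-V=(1-K)Y$ has rank at most one on $L$.
\end{proof}

By \eqref{cond:growth}, $V$ is Hilbert--Schmidt. Call $u\in\Omega$
\emph{regular} if $u\ne0$ and $1-uV$ is invertible. Since $V$ is compact, all
but countably many points of $\Omega$ are regular. The operator $1-uY$ is
invertible for every $u\in\Omega$, so for regular $z,w$ we can define
\[
G(z,w)=\varphi\big((1-zV)^{-1}K(1-wY)^{-1}e\big).
\]

\begin{prop}\label{prop:finite}
Let $z_1,\dots,z_n,w_1,\dots,w_n$ be pairwise distinct regular points. Put
\[
r(t)=\prod_{i=1}^n\frac{1-z_it}{1-w_it},\qquad
C=\Big(\frac1{z_i-w_j}\Big)_{i,j=1}^n,\qquad
\Gamma=\big(G(z_i,w_j)\big)_{i,j=1}^n.
\]
Then the operator $Kr(Y)r(V)^{-1}$ on $L$ differs from the identity by an
operator of rank at most $n$, and
\[
\det\big(Kr(Y)r(V)^{-1}\big)=\frac{\det(C+\Gamma)}{\det C}.
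\]
\end{prop}

\begin{proof}
Let $P(t)=\prod(1-z_it)$ and $Q(t)=\prod(1-w_it)$. The polynomial
$(P(s)Q(t)-Q(s)P(t))/(t-s)$ has degree less than $n$ in each variable. Dividing
it by $Q(s)P(t)$ and taking partial fractions in $s$ and in $t$, we find a
matrix $M$ such that
\begin{equation}\label{eq:partial}
\frac{P(s)Q(t)}{Q(s)P(t)}
=1+\sum_{i,j=1}^nM_{ji}\,\frac{t-s}{(1-w_js)(1-z_it)}.
\end{equation}
At $s=1/z_k$, $t=1/w_l$ this reads $0=1-(z_k-w_l)(CMC)_{kl}$. So $CMC=C$, and
$M=C^{-1}$ because the Cauchy matrix $C$ is invertible.

Clear the denominators in \eqref{eq:partial} and replace each monomial $s^kt^l$
by the operator $Y^kV^l:L\to L^2(E,\mu)$. Under this linear substitution
$s^k(t-s)t^l$ becomes $Y^k(V-Y)V^l$. Multiplying by $KQ(Y)^{-1}$ on the left and
by $P(V)^{-1}$ on the right, we get
\[
Kr(Y)r(V)^{-1}=1+\sum_{i,j=1}^nM_{ji}\,K(1-w_jY)^{-1}(V-Y)(1-z_iV)^{-1}.
\]
By Lemma \ref{lem:rank}, the right-hand side is $1+\alpha M\beta$, where
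$\alpha:\C^n\to L$ and $\beta:L\to\C^n$ are given by
\[
\alpha\xi=\sum_j\xi_j\,K(1-w_jY)^{-1}e,\qquad
(\beta f)_i=\varphi\big((1-z_iV)^{-1}f\big).
\]
Since $\beta\alpha=\Gamma$, we conclude that
$\det(1+\alpha M\beta)=\det(1+M\beta\alpha)=\det(1+C^{-1}\Gamma)$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec:proof}
\subsection{Proof of Theorem \ref{thm1}}
Take pairwise distinct regular points $z_i,w_j$, and keep the notation of
Proposition \ref{prop:finite}. Let $Y_T$ be multiplication by $y_T$, and let
$V_T=KY_T|_L$, a trace class operator with trace $\int y_T\,d\nu$. As
$T\to\infty$, we have $Y_T\to Y$ in operator norm, because $y$ vanishes at
infinity. We also have $KY_T\to KY$, $Y_TK\to YK$ and $V_T\to V$ in
Hilbert--Schmidt norm, because $y\in L^2(\nu)$. In particular $r(V_T)$ is
defined and invertible for large $T$. Formula \eqref{eq:fredholm} with
$f=r(y_T)-1$ and the multiplicativity of the determinant give
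\begin{equation}\label{eq:truncated}
\begin{aligned}
F_T(z,w)&=e^{\sum_i(z_i-w_i)\tr V_T}\det\big(Kr(Y_T)|_L\big)\\
&=\prod_{i=1}^n\frac{\dett(1-z_iV_T)}{\dett(1-w_iV_T)}\cdot
\det\big(Kr(Y_T)r(V_T)^{-1}\big).
\end{aligned}
\end{equation}

To pass to the limit, write $r(t)=1+r'(0)t+t^2\kappa(t)$, where $\kappa$ is
rational with the same poles as $r$. On $L$ the constant and linear terms of
$Kr(Y_T)$ and $r(V_T)$ agree, so
\[
Kr(Y_T)r(V_T)^{-1}-1
=\big((KY_T)\,\kappa(Y_T)\,(Y_TK)-V_T\,\kappa(V_T)\,V_T\big)\,r(V_T)^{-1}.
\]
Each term has two factors converging in Hilbert--Schmidt norm, and its other
factors converge in operator norm. The expression therefore converges in trace
norm to $Kr(Y)r(V)^{-1}-1$. Put $D(u)=\dett(1-uV)$, which is non-zero at regular
points. By Propositions \ref{prop:reg} and \ref{prop:finite}, the limit of
\eqref{eq:truncated} is
\begin{equation}\label{eq:explicit}
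\det C\cdot F(z,w)=\prod_{i=1}^n\frac{D(z_i)}{D(w_i)}\cdot\det(C+\Gamma)
=\det\bigg(\frac{D(z_i)}{D(w_j)}\Big(\frac1{z_i-w_j}+G(z_i,w_j)\Big)\bigg)_{i,j=1}^n.
\end{equation}

The case $n=1$ of \eqref{eq:explicit} identifies the $(i,j)$ entry of the last
matrix as $F(z_i,w_j)/(z_i-w_j)$. Hence
\[
\det C\cdot F(z,w)=\det\Big(\frac{F(z_i,w_j)}{z_i-w_j}\Big)_{i,j=1}^n.
\]
Regular points are dense and $F$ is continuous, so this holds for all pairwise
distinct points of $\Omega$. Shifting back by $\ii R$ gives \eqref{eq:main} for
$\tilde\Psi_X$. The identity for $\Psi_X$ follows from \eqref{eq:psi} and Remark
\ref{rem:gauge}.\qed

\subsection{The Giambelli formula and the proof of Theorem \ref{thm2}}
We need two classical identities in $\Lambda$
\cite[I.3, Examples 9 and 14]{Mac}, the Giambelli formula and the generating
series of the hooks:
\begin{gather}
\s_{(p_1,\dots,p_n|q_1,\dots,q_n)}=\det\big(\s_{(p_i|q_j)}\big)_{i,j=1}^n,
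\label{eq:giambelli}\\
\exp\sum_{k\ge1}\frac{\p_k}{k}(w^k-z^k)
=1+(w-z)\sum_{p,q\ge0}\s_{(p|q)}\,w^p(-z)^q.\label{eq:hooks}
\end{gather}

Let $\rho$ be $\rho^R$ or $\tilde\rho^R$. For $k\ge2$ we have
$|y^k|\le R^{2-k}|y|^2\in L^1(\nu)$ and
$\tilde\rho^R(\p_k)=\Sb_{y^k}+\int y^kd\nu$. Together with \eqref{eq:var}, this
shows that $\E|\rho(\p_k)|=O(R^{-k})$ in both cases. Consequently
\[
\Theta(u)=\exp\Big(-\sum_{k\ge1}\frac{\rho(\p_k)}{k}u^k\Big)
\]
is almost surely holomorphic in the disc $|u|<R$. In this disc
$\log g_u=-\sum_ku^ky^k/k$. The series converges in $L^2(\nu)$, and also in
$L^1(\nu)$ once its first term is removed. By \eqref{eq:psi}, for each such $u$
the variable $\Theta(u)$ almost surely equals $\Psi_X(u-\ii R)$ or
$\tilde\Psi_X(u-\ii R)$, respectively. By \eqref{eq:hooks},
\[
N(z,w):=\frac1{z-w}\Big(1-\frac{\Theta(z)}{\Theta(w)}\Big)
=\sum_{p,q\ge0}\rho(\s_{(p|q)})\,w^p(-z)^q,\qquad|z|,|w|<R.
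\]

Take pairwise distinct points with $|z_i|=R/3$ and $|w_j|=R/2$, and let $W$ be
the random matrix with entries $C_{ij}\Theta(z_i)/\Theta(w_j)$. Theorem
\ref{thm1} says that the expectation of each minor of $W$ is the corresponding
minor of $\E W$. As $\det(C-W)$ is a linear combination of $1$ and these minors
with non-random coefficients, we have $\E\det(C-W)=\det(C-\E W)$, that is,
\begin{equation}\label{eq:N}
\E\det\big(N(z_i,w_j)\big)_{i,j=1}^n=\det\big(\E N(z_i,w_j)\big)_{i,j=1}^n.
\end{equation}
By Proposition \ref{prop:reg}, the minors of $W$ are bounded in $L^1(\P)$ on
the torus $|z_i|=R/3$, $|w_j|=R/2$. By Fubini's theorem, the Taylor coefficients
of $N$ and of $\det(N(z_i,w_j))$, written as Cauchy integrals over this torus,
are integrable, and the integrals commute with $\E$. Extracting the coefficient
of $\prod_iw_i^{p_i}(-z_i)^{q_i}$ in \eqref{eq:N} gives
\[
\E\det\big(\rho(\s_{(p_j|q_i)})\big)_{i,j=1}^n
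=\det\big(\E\rho(\s_{(p_j|q_i)})\big)_{i,j=1}^n.
\]
By \eqref{eq:giambelli}, the determinant on the left is $\rho(\s_\lambda)$. Thus
$\rho(\s_\lambda)$ is integrable and satisfies \eqref{eq:compatible}. The Schur
functions span $\Lambda$, so $\rho(\Lambda)\subset L^1(\P)$.\qed

\begin{thebibliography}{99}

\bibitem{BOS} A. Borodin, G. Olshanski, E. Strahov, \emph{Giambelli compatible
point processes}, Adv. in Appl. Math. 37 (2006), 209--248.

\bibitem{Bquasi} A. I. Bufetov, \emph{Quasi-symmetries of determinantal point
processes}, Ann. Probab. 46 (2018), 956--1003.

\bibitem{Bcond} A. I. Bufetov, \emph{Conditional measures of determinantal point
processes}, Funct. Anal. Appl. 54 (2020), 7--20.

\bibitem{Bdecay} A. I. Bufetov, \emph{Decay of correlations for multiplicative
functionals of determinantal point processes}, arXiv:2611.01379.

\bibitem{BL} A. I. Bufetov, P. Lazag, \emph{A determinantal point process
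governed by an integrable projection kernel is Giambelli compatible}, Ann. Sc.
Norm. Super. Pisa Cl. Sci. (5) 26 (2025), 525--559; arXiv:2111.05606.

\bibitem{BR} A. I. Bufetov, R. V. Romanov, \emph{Division subspaces and
integrable kernels}, Bull. Lond. Math. Soc. 51 (2019), 267--277.

\bibitem{FS} Y. V. Fyodorov, E. Strahov, \emph{An exact formula for general
spectral correlation function of random Hermitian matrices}, J. Phys. A 36
(2003), 3203--3213.

\bibitem{GK1} M. Gekhtman, A. Kasman, \emph{Integrable systems and rank one
conditions for rectangular matrices}, arXiv:math-ph/0408038.

\bibitem{GK2} M. Gekhtman, A. Kasman, \emph{On KP generators and the geometry of
the HBDE}, arXiv:math-ph/0502012.

\bibitem{IIKS} A. R. Its, A. G. Izergin, V. E. Korepin, N. A. Slavnov,
\emph{Differential equations for quantum correlation functions}, Internat. J.
Modern Phys. B 4 (1990), 1003--1037.

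\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{ST} T. Shirai, Y. Takahashi, \emph{Random point fields associated with
certain Fredholm determinants I}, J. Funct. Anal. 205 (2003), 414--463.

\bibitem{Simon} B. Simon, \emph{Trace ideals and their applications}, 2nd ed.,
American Mathematical Society, 2005.

\bibitem{Sosh} A. Soshnikov, \emph{Determinantal random point fields}, Russian
Math. Surveys 55 (2000), 923--975.

\bibitem{SF} E. Strahov, Y. V. Fyodorov, \emph{Universal results for
correlations of characteristic polynomials: Riemann--Hilbert approach}, Comm.
Math. Phys. 241 (2003), 343--382.

\end{thebibliography}
\end{document}
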